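\documentclass[aps,pra,twocolumn,amsmath,amssymb]{revtex4}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\hs}{\hat{\sigma}}
\newcommand{\he}{\hat{e}}
\newcommand{\ntf}{n_\mathrm{TF}}

\begin{document}

\title{Saturation and divergence of the dynamical instability of giant vortices in dilute Bose-Einstein condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Numerical work has left open whether the splitting rate of a harmonically trapped giant vortex saturates at large winding number $\kappa$. We settle this question analytically. At any interaction strength $g$, the growth rate in trap units is shown to be at most $\sqrt{40+8g/\kappa^2}$. For $\sqrt{\kappa}\ll g\ll\kappa^2$ it converges to a universal constant, which exceeds $0.28$. At fixed $\kappa\geq2$, however, it diverges as $\sqrt{g}$, so that its maximum over all interaction strengths is infinite. The divergence follows from a proof that every multiquantum vortex in a uniform condensate is dynamically unstable.
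\end{abstract}

\maketitle

\section{Introduction}

The circulation of a superfluid is quantized, and a vortex that carries $\kappa\geq2$ quanta costs more energy than $\kappa$ separated single-quantum vortices. An isolated Bose-Einstein condensate (BEC) cannot simply shed this excess. Whether such a vortex splits is therefore a dynamical question, decided at the linear level by the complex frequencies of the Bogoliubov equations.

Multiquantum vortices have been imprinted in trapped gases and seen to split~\cite{Leanhardt,Shin}, and the vortex pump has been proposed as a route to large winding numbers~\cite{pump}. Stable and unstable windows of the interaction strength $g$ have been found numerically~\cite{Pu,Lundh,Kollar}, and weak interactions have been treated perturbatively~\cite{Lundh,Fukuyama}. Kuopanportti \emph{et al.}~\cite{source} computed the largest growth rate $\gamma(\kappa,g)$ for $\kappa\leq100$ and $g\leq10^4$. They concluded that $\Gamma_\kappa=\max_g\gamma(\kappa,g)$ either saturates near $0.3$ trap units or increases very slowly with $\kappa$.

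Two related systems have been examined since. In a uniform BEC, numerical~\cite{Takeuchi,Giacomelli} and semiclassical~\cite{Patrick} calculations indicate a weak instability caused by phonon emission, although earlier simulations had suggested stability~\cite{Aranson}. Rigorous results concern the energy: it has negative directions for $\kappa\geq2$~\cite{Mironescu}, and these have recently been counted for small $\kappa$~\cite{delPino,Rens}. This does not imply exponential growth, since a negative-energy mode may remain embedded in the phonon continuum. The second system is a straight condensate strip in a synthetic magnetic field~\cite{Sinha}. Mukherjee \emph{et al.}~\cite{Mukherjee} found that its hydrodynamic growth rate is $0.14$ times the cyclotron frequency. The same hydrodynamic problem was studied for ocean currents by Griffiths, Killworth, and Stern~\cite{GKS}, and thin-ring descriptions of giant vortices appear in Ref.~\cite{Cuomo}.

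In this paper, we prove three statements about the full Bogoliubov spectrum of a pancake-shaped BEC at zero temperature. First, for all $\kappa\geq2$ and $g>0$,
\be\label{R1}
\gamma(\kappa,g)\leq 4\mu/\kappa\leq\sqrt{40+8g/\kappa^2},
\ee
where $\mu$ is the chemical potential. Second, if $\kappa\to\infty$ with $\sqrt\kappa\ll g\ll\kappa^2$, then
\be\label{R2}
\gamma(\kappa,g)\to\gamma_*,\qquad 0.28<\gamma_*\leq1/2,
\ee
where $\gamma_*$ is the largest growth rate of the hydrodynamic strip. Third, if $\kappa\geq2$ is fixed and $g\to\infty$, then
\be\label{R3}
\gamma(\kappa,g)\simeq\gamma_\kappa\sqrt{g/\pi},\qquad 0<\gamma_\kappa\leq4/\kappa,
\ee
where $\gamma_\kappa$ is the growth rate in a uniform BEC in units of $\mu$. Thus the saturation is real for $g\lesssim\kappa^2$, but $\Gamma_\kappa$ itself is infinite. To our knowledge, neither a bound of the type (\ref{R1}) nor a proof of $\gamma_\kappa>0$, even for $\kappa=2$, has been given before.

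Section~\ref{sc:theory} sets up the equations and collects estimates for the density. The uniform and thin-ring limits are analyzed in Sec.~\ref{sc:limits}. In Sec.~\ref{sc:results}, we return to the trapped BEC and derive Eqs.~(\ref{R1})--(\ref{R3}). Section~\ref{sc:discussion} discusses their consequences.

\section{Theoretical framework}\label{sc:theory}

We use the oscillator units and the dimensionless coupling $g$ of Ref.~\cite{source}, and absorb $g$ into the order parameter $f(r)e^{i\kappa\phi}$. The positive amplitude $f$ and the density $n=f^2$ obey the Gross-Pitaevskii equation
\begin{gather}
(H_\kappa+n-\mu)f=0,\qquad 2\pi\int n\,r\,\ud r=g,\label{GP}\\
H_m=\tfrac12\left(-\partial_r^2-r^{-1}\partial_r+m^2/r^2+\epsilon^2r^2\right).\nonumber
\end{gather}
Here $\epsilon=1$ in the trap, whereas the uniform BEC has $\epsilon=0$, $\mu=1$, and $f(\infty)=1$. In the trap, $f$ is unique and increases with $\mu>\kappa+1$, so $g$ is an increasing function of $\mu$.

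A mode with angular momentum $l$ and frequency $\omega$ is a nonzero square-integrable solution $X=(u,v)$, regular at the origin, of the Bogoliubov equations
\be\label{BdG}
\begin{split}
(H_{\kappa+l}+2n-\mu-\omega)u+nv&=0,\\
(H_{\kappa-l}+2n-\mu+\omega)v+nu&=0.
\end{split}
\ee
The growth rate $\gamma(\kappa,g)$ is the supremum of $\im\omega$ over all modes. By symmetry, we may take $l\geq0$. The anti-Hermitian part of the Bogoliubov operator has norm $\max n$, and hence
\be\label{trivial}
\gamma\leq\max n .
\ee
Below, $c$ and $C$ denote positive constants independent of the parameters being varied, $a\ll b$ means $a/b\to0$, and $a\simeq b$ means $a/b\to1$. The symbols $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_2$ refer to the measure $r\,\ud r$.

Let dots denote derivatives with respect to $t=\ln r$, and put $y=\dot f/f$. Equation~(\ref{GP}) becomes
\be\label{ricc}
\frac{\ddot f}{f}=\dot y+y^2=Q+2r^2n,\quad Q=\kappa^2-2\mu r^2+\epsilon^2r^4 .
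\ee
The Thomas-Fermi (TF) density is the positive part of $\ntf=-Q/2r^2$. We need three properties of the trapped profile.

First, $n\leq\ntf$ at a local maximum of $f$, and $n\geq\ntf$ at a local minimum. Since $\ntf$ is strictly concave in $r$, no minimum can lie between two maxima. Thus $f$ has a single maximum, and $n\leq\mu$.

Second, where $Q>0$, both $f$ and $Q$ are monotonic. Integrating $2\dot f\ddot f$ from the nearer end of the $t$ axis gives
\be\label{decay}
|y|\geq\sqrt Q\qquad(Q>0),
\ee
with $f$ decreasing away from the cloud.

Third, for any $r$ and $s>0$ there are radii $r_1,r_2\in(re^{-s},re^s)$ such that
\be\label{barrier}
\ntf(r_1)-\frac{\pi^2}{8s^2r_1^2}\leq n(r)\leq[\ntf(r_2)]_++\frac{\pi^2}{4s^2r_2^2}.
\ee
To see this, let $\chi=\cos[\pi(t-\ln r)/2s]$ on this interval. Choose $r_1$ to minimize $f/\chi$ and $r_2$ to maximize $f\chi$. Then $\ddot f/f\geq-\pi^2/4s^2$ at $r_1$ and $\ddot f/f\leq\pi^2/(2s^2\chi^2)$ at $r_2$. Equation~(\ref{ricc}) now gives Eq.~(\ref{barrier}), because $n(r_1)\leq n(r)\leq(n\chi^2)(r_2)$.

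For the modes, we write $U=u/f$, $V=v/f$, and $\sigma=\omega-l\kappa/r^2$. In terms of the operator $\mathcal D=(2r^2n)^{-1}\partial_tn\,\partial_t$ and the density and phase variables $\alpha=V+U$ and $\theta=V-U$, Eq.~(\ref{BdG}) reads
\be\label{hydro}
\mathcal D\alpha=\Big(\frac{l^2}{2r^2}+2n\Big)\alpha+\sigma\theta,\qquad
\mathcal D\theta=\frac{l^2}{2r^2}\theta+\sigma\alpha .
\ee
These equations imply the local identity
\be\label{local}
\dot W=e-\sigma I,
\ee
where $W=n(\bar U\dot U+\bar V\dot V)$, $I=2r^2(|u|^2-|v|^2)$, and
\[
e=n\big[|\dot U|^2+|\dot V|^2+l^2(|U|^2+|V|^2)\big]+2r^2n^2|\alpha|^2 .
\]

If $l=0$ or $l\geq2\kappa$, the quantity $e+l\kappa I/r^2$ is nonnegative. For nonreal $\omega$, integration of Eq.~(\ref{local}) forces it to vanish identically. Then $U=-V$ is constant, and Eq.~(\ref{hydro}) gives $X=0$. Hence only $1\leq l<2\kappa$ needs to be considered.

\section{Uniform and thin-ring limits}\label{sc:limits}

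\subsection{Uniform condensate}\label{sc:uniform}

Here we set $\epsilon=0$ and $\mu=1$, and show that every vortex with $\kappa\geq2$ has an unstable mode with $l=\kappa$. It is known~\cite{Herve,Chen} that the profile is unique and increases from $0$ to $1$, with $f\propto r^\kappa$ at the origin and $n=1-\kappa^2/2r^2+O(r^{-4})$ at infinity.

We begin by showing that
\be\label{nbounds}
1-\kappa^2/r^2\leq n\leq r^2/6 .
\ee
Let $G=2r^2(1-n)$, so that $\dot y=\kappa^2-y^2-G$. At the maximum of $n/r^2$ we have $y=1$ and $\dot y\leq0$. There $G\geq3$, and $n/r^2=2n(1-n)/G\leq1/6$.

For the lower bound, suppose that $G$ reaches $2\kappa^2$. Since $G$ tends to $0$ and $\kappa^2$ at the two ends, it has a maximum with $G\geq2\kappa^2$. At that point, $\dot G=2G-4r^2ny=0$, and $\ddot G\leq0$ gives $\dot y\geq-2y(1+y)$. Hence $G\leq\kappa^2+y^2+2y$. On the other hand, $F=f/r^\kappa$ satisfies
\[
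\partial_r(r^{2\kappa+1}\partial_rF)=-2r^{2\kappa+1}(1-n)F .
\]
Both $F$ and $1-n$ decrease, so integration yields $\kappa-y\geq G/(2\kappa+2)$. Thus $0<y<1$ at the maximum, and $G<\kappa^2+3<2\kappa^2$, a contradiction.

For $l\geq1$, Eq.~(\ref{BdG}) is equivalent to $E[Y,X]=\omega J[Y,X]$ for all test pairs $Y$. The Hermitian forms are the norm $J[X]=\|u\|_2^2-\|v\|_2^2$ and the energy
\begin{align*}
E[X]={}&\langle u,(H_{\kappa+l}+2n-1)u\rangle+2\re\langle u,nv\rangle\\
&+\langle v,(H_{\kappa-l}+2n-1)v\rangle .
\end{align*}
For $X$ supported in $r\geq3\kappa$, we have $2E=\int(e+l\kappa I/r^2)\,\ud t$. In that region, Eq.~(\ref{nbounds}) gives
\[
l\kappa|I|/r^2\leq n\left(l^2|\theta|^2/4+4\kappa^2|\alpha|^2\right)\leq e/2 .
\]
Split a general $X$ by a smooth partition $\zeta_1^2+\zeta_2^2=1$ that varies only in $3\kappa<r<4\kappa$. It follows that, for large $K$,
\[
\|X\|^2=E[X]+K\int_0^{4\kappa}(|u|^2+|v|^2)\,r\,\ud r
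\]
is equivalent to the squared $H^1$ norm in the disk $r<4\kappa$ plus $\int_{r>3\kappa}e\,\ud t$. Let $\mathcal E$ be the completion of the smooth, compactly supported pairs in this norm. Its elements have square-integrable gradients and square-integrable $u+v$.

The last term in $\|X\|^2$ is compact on $\mathcal E$. Therefore the largest dimension of a subspace on which $E\leq0$ is finite. It equals $d=d_-+d_0$, where $d_-$ counts the negative directions of $E$ and $d_0$ is the dimension of its kernel.

At infinity, the equations for $\sqrt r\,X$ have constant coefficients up to $O(r^{-2})$. Their exponents $\pm p$ satisfy $p^2/2=1\pm\sqrt{1+\omega^2}$. For nonreal $\omega$ none of them is imaginary, so a solution with $\int^\infty e\,\ud t<\infty$ decays exponentially. Modes with $\im\omega>0$ span a subspace on which $E$ vanishes, so there are at most $d$ such frequencies for each $l$. We denote by $\gamma_\kappa$ the largest imaginary part among them, or zero if there are none.

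From now on, let $l=\kappa$. Equation~(\ref{nbounds}) has two consequences. The first is
\[
H_0+2n-1\leq H_0+r^2/3-1,
\]
where the right side has the negative eigenvalue $\sqrt{2/3}-1$. Hence $d_-\geq1$. The second is $H_{2\kappa}+2n-1\geq1$. Together with $n<1$ and the first line of Eq.~(\ref{BdG}), it shows that every mode obeys
\be\label{negw}
\|u\|_2<\|v\|_2\qquad\text{if }\omega\leq0 .
\ee

Next, we construct a solution in $\mathcal E$ with $\omega\neq0$ and $E\leq0$. This is an instance of Hamiltonian index theory~\cite{LinZeng}, but we give a direct argument. It uses Pontryagin's theorem~\cite{GLR}: a matrix that is self-adjoint for a nondegenerate Hermitian form with $k$ negative squares has a $k$-dimensional invariant subspace on which the form is nonpositive.

Take increasing finite-dimensional spaces $\mathcal E_j$ of test pairs, each the product of a space of $u$'s and a space of $v$'s. Choose them so that every test pair is an $H^1$ limit of their elements, with supports in a fixed disk. Let $\delta_j\to0$ so slowly that, for large $j$, the form $E_j=E-\delta_j\|\cdot\|^2$ has at least $d$ negative squares on $\mathcal E_j$. We may also assume it nondegenerate. The matrix $L_j$ defined by $E_j[Y,X]=J[Y,L_jX]$ is self-adjoint for $E_j$. It thus has a $d$-dimensional invariant subspace on which $E_j\leq0$.

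On these subspaces, the compact term in $\|X\|^2$ is at least $(1-\delta_j)\|X\|^2$. Along a subsequence, orthonormal bases therefore converge weakly to linearly independent vectors. These span a $d$-dimensional space $\mathcal M$ on which $E\leq0$. The matrices of $L_j$ in these bases are bounded: otherwise, dividing by their norms would produce a nonzero $X\in\mathcal M$ with $J[Y,X]=0$ for all $Y$. In the limit we obtain a map $L$ of $\mathcal M$ into itself with $E[Y,X]=J[Y,LX]$, and $L\neq0$ because $d>d_0$.

Suppose that $L$ is nilpotent. Then $LX_1=X_0\neq0$ and $LX_0=0$ for some $X_1\in\mathcal M$. Put $b=u_0-v_0$ and $Y=\zeta^2(b,b)$, where $\zeta$ is a cutoff to $1<r<R$ with bounded derivative. We find
\[
\|\zeta b\|_2^2=E[Y,X_1]\leq C(\|\zeta b\|_2+1)
\]
uniformly in $R$, so $X_0$ is square integrable. Letting $Y\to X_0$ gives $J[X_0]=E[X_0,X_1]=0$, which contradicts Eq.~(\ref{negw}). Hence $L$ has an eigenvector with $\omega\neq0$ and $E\leq0$.

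It remains to show that this $\omega$ is not real. We follow the decaying solution inward and keep track of signs; related arguments exclude embedded eigenvalues of ground-state solitons~\cite{CGP,Kim}.

Suppose that $\omega$ is real. By Levinson's theorem~\cite{CL}, finite energy excludes the two oscillatory solutions and the growing one. Thus $X$ decays exponentially and may be taken real, with $\alpha>0$ at large $r$ and
\be\label{ratio}
\theta/\alpha\to\omega/(1+\sqrt{1+\omega^2})\qquad(r\to\infty).
\ee
Since $E=\omega J\leq0$, Eq.~(\ref{negw}) rules out $\omega<0$. So $\omega>0$ and $\|u\|_2\leq\|v\|_2$. The second line of Eq.~(\ref{BdG}) then gives
\[
(\omega-1)\|v\|_2^2\leq-\int n(2v^2+uv)\,r\,\ud r\leq\tfrac18\|v\|_2^2,
\]
that is, $\omega\leq9/8$.

We use the following observation. Let $\varphi$ be positive at large $r$ and decay exponentially together with its derivative. If $\mathcal D\varphi\geq0$ for $r>r_1$, then $n\dot\varphi$ is negative and nondecreasing there. Thus $\varphi$ grows inward and cannot vanish at $r_1$. If $r_1=0$, then $\varphi\geq cr^{-2\kappa}$ near the origin, and $f\varphi$ is unbounded.

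Write $x=\kappa^2/2r^2$, so that $\sigma=\omega-2x$ and $n\geq1-2x$. Consider first $0<\omega\leq1$, for which $\sigma\leq n$. By Eq.~(\ref{ratio}), the functions $\alpha$, $\theta$, and $\eta=\alpha-2\theta$ are positive at large $r$. They satisfy
\begin{gather*}
\mathcal D\alpha=(x+2n)\alpha+\sigma\theta,\qquad \mathcal D\theta=x\theta+\sigma\alpha,\\
\mathcal D\eta=x\eta+2(n-\sigma)\alpha+\sigma\theta .
\end{gather*}
In the outer region $\sigma\geq0$ all coefficients are nonnegative, so none of the three functions can be the first to vanish. In the inner region $\sigma<0$, we eliminate $\theta$ and obtain
\begin{align*}
\mathcal D\alpha&=(2n+\omega/2)\alpha-\sigma\eta/2,\\
\mathcal D\eta&=(x-\sigma/2)\eta+(2n-3\sigma/2)\alpha .
\end{align*}
The coefficients are again nonnegative. Hence $\mathcal D\alpha\geq0$ down to the origin, and $u+v$ is unbounded, a contradiction.

For $1<\omega\leq9/8$, we use $U$, $\theta$, and $v$, which are also positive at large $r$. They obey
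\begin{align*}
\mathcal DU&=(x+2n-\sigma)U+n\theta=(x+n-\sigma)U+fv,\\
\mathcal D\theta&=(x+\sigma)\theta+2\sigma U,\\
\ddot v&=2r^2\left[(2n-1+\omega)v+nfU\right].
\end{align*}
Here $x+2n-\sigma\geq3/2-\omega>0$, and $v$ grows inward as long as it is convex in $t$. The first form of $\mathcal DU$ shows that all three functions stay positive where $\sigma\geq0$. The second form shows that $U$ and $v$ stay positive where $\sigma<0$. Now $u$ is unbounded, which is again impossible.

We conclude that $\omega$ is nonreal. Since $\bar\omega$ is also a frequency,
\be\label{unif}
\gamma_\kappa>0\qquad\text{for every }\kappa\geq2 .
\ee

\subsection{Thin ring}\label{sc:strip}

In Sec.~\ref{sc:sat}, the modes of a thin ring will be shown to converge to solutions of the strip equation~\cite{GKS,Mukherjee}
\be\label{strip}
(N_0\theta')'-\beta^2N_0\theta+\tfrac12\sigma_0^2\theta=0,\qquad|\xi|<1 .
\ee
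Here $N_0=1-\xi^2$ and $\sigma_0=\nu+2\beta\xi$, with wave number $\beta\geq0$ and frequency $\nu$. We require that $\int N_0(|\theta'|^2+|\theta|^2)\,\ud\xi<\infty$. This space is the form domain of the Legendre operator. It is compactly embedded in $L^2$, and compactly supported functions are dense in it. We define $\gamma_*$ as the supremum of $\im\nu$ over all $\beta$ and all eigenvalues $\nu$.

For $\beta=0$ the eigenvalues are real. For $\beta>0$, let $S=\int N_0(|\theta'|^2+\beta^2|\theta|^2)\,\ud\xi$ and $S'=\frac12\int|\sigma_0\theta|^2\ud\xi$. Multiplying Eq.~(\ref{strip}) by $\bar\theta$ gives $S\leq S'$. Multiplying by $\bar\sigma_0\bar\theta$ and taking the imaginary part gives $(S+S')\,\im\nu\leq S$. Thus $\gamma_*\leq1/2$. By the analytic Fredholm theorem, the eigenvalues at fixed $\beta$ are isolated.

For a lower bound, take $\nu=is$ with $s>0$, and use the expansion $\theta=e^{\sqrt3\beta\xi}\sum_jc_jP_j(\xi)$ in Legendre polynomials, which is standard for equations of spheroidal type. It turns Eq.~(\ref{strip}) into
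\begin{multline*}
a_jc_j+\frac{2\beta j(\sqrt3j-is)}{2j-1}\,c_{j-1}\\
-\frac{2\beta(j+1)[\sqrt3(j+1)+is]}{2j+3}\,c_{j+1}=0,
\end{multline*}
where $a_j=j(j+1)-2\beta^2+s^2/2$. Define a continued fraction by
\be
T_j=a_j+\frac{b_{j+1}}{T_{j+1}},\qquad b_j=\frac{4\beta^2j^2(3j^2+s^2)}{4j^2-1}.
\ee
If $T_0=0$, the recurrence is solved by
\[
\frac{c_j}{c_{j-1}}=-\frac{2\beta j(\sqrt3j-is)}{(2j-1)T_j}=O(1/j),
\]
and $\theta$ is a smooth eigenfunction.

Let $\beta^2=5/4$. For $j\geq2$ all terms are positive, the fraction converges locally uniformly in $s$, and $T_j>a_j$. Moreover, $T_1>0$: for $s\geq1$ we have $a_1\geq0$, and for $s\leq1$ we have $T_2<8$, $b_2\geq16$, and $a_1\geq-1/2$. Thus $T_0$ is continuous in $s$, and it is positive for $s^2\geq5$.

At $s=0.28$ we have $a_j=j(j+1)-2.4608$. Starting from $T_7>a_7$, we obtain successively
\begin{gather*}
T_6<43,\quad T_5>30.70,\quad T_4<20.628,\quad T_3>12.4988,\\
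T_2<6.3247,\qquad T_1>2.0854,\\
T_0<-2.4608+5.1307/2.0854<0 .
\end{gather*}
Hence $T_0$ has a zero at some $s>0.28$, and $0.28<\gamma_*\leq1/2$.

\section{Results}\label{sc:results}

\subsection{Upper bound for the growth rate}\label{sc:bound}

In classical parallel flows, growth rates are bounded by half of the largest shear~\cite{Hoiland,Howard}. The shear of a vortex diverges at its axis, so this idea cannot be applied directly. We remove the divergence by exploiting the centrifugal barrier in the core.

For $\kappa\leq4$, the bound $\gamma\leq4\mu/\kappa$ already follows from Eq.~(\ref{trivial}) and $n\leq\mu$. Let therefore $\kappa\geq4$, and put $z=2\mu r^2/\kappa^2$ and $w=[1-z]_+$. The function $y_0=\kappa(1-z)+2z$ satisfies, for $z\leq1$,
\[
\dot y_0+y_0^2\leq\kappa^2(1-z)+(8-2\kappa)z\leq\dot y+y^2 .
\]
Both $y$ and $y_0$ tend to $\kappa$ at the origin. Integrating the resulting linear inequality for $y-y_0$ gives
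\be\label{ylow}
y\geq\kappa w+2z\qquad(z\leq1).
\ee

We now introduce a regularized Doppler shift and a modified flux,
\[
\hs=\omega-\frac{l\kappa}{r^2}(1-w^3),\qquad \hat W=W+lw^2|v|^2 .
\]
Equation~(\ref{local}) becomes
\be\label{local2}
\partial_t\hat W=\he-\hs I,
\ee
where
\begin{align*}
\he={}&n\big[|\dot U|^2+(l^2+2l\kappa w^3)|U|^2\\
&\quad+|\dot V+lw^2V|^2+M|V|^2\big]+2r^2n^2|\alpha|^2,\\
M={}&l^2(1-w^4)+l(2yw^2-4zw-2\kappa w^3).
\end{align*}
The flux $\hat W$ vanishes at both ends of the $t$ axis. This includes the case $l=\kappa$, in which $v(0)$ may be nonzero but $lw^2-y\to0$.

For $z\leq1$, Eq.~(\ref{ylow}) and $l\geq1$ yield
\[
M\geq l^2(1-w^4-4z^2w)=l^2z(1-3w+5w^2+w^3),
\]
while $M=l^2$ for $z\geq1$. In particular,
\be\label{Mlow}
M\geq\tfrac12l^2\min(z,1).
\ee

Set $\Lambda=4\mu/\kappa$. Differentiation gives $|\partial_t\hs|=2\Lambda lm$, with $m=z(1+2w)/2$ for $z\leq1$ and $m=1/2z$ for $z\geq1$. Clearly $m<1$. Furthermore $M\geq l^2m^2$, since for $z\leq1$
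\[
M-l^2m^2\geq\tfrac14l^2z\,(3-15w+20w^2+8w^3)
\]
and the quadratic $3-15w+20w^2$ has no real roots. Since $\hat W=n[\bar U\dot U+\bar V(\dot V+lw^2V)]$, the Cauchy inequality gives
\be\label{key}
|\hat W\,\partial_t\hs|\leq\Lambda\he .
\ee
Multiply Eq.~(\ref{local2}) by the complex conjugate of $\hs$, integrate by parts, and take the imaginary part. The result is
\[
|\im\omega|\int\he\,\ud t\leq\Lambda\int\he\,\ud t,
\]
which proves $\gamma\leq4\mu/\kappa$.

To express this in terms of $g$, note that $f$ is the ground state of $H_\kappa+n$. The trial function $\sqrt2\,b\,re^{-br^2/2}$ gives
\[
\mu\leq\frac1b+b\left[\frac{\kappa^2+1}{2}+\frac{g}{\pi\mathrm e}\right].
\]
Optimizing over $b$ yields $\mu^2\leq2\kappa^2+2+g/2$, which completes the proof of Eq.~(\ref{R1}).

A stronger bound holds at fixed $g$. Multiplying Eq.~(\ref{ricc}) by $n$ and integrating gives $\int\dot f^2\ud t\leq(\mu-\kappa)g/\pi$ and $\kappa^2\int n\,\ud t\leq\mu g/\pi$. Hence
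\[
\max n\leq\int|f\dot f|\,\ud t\leq\frac{g}{\pi\kappa}\sqrt{\mu(\mu-\kappa)} .
\]
Since also $\mu\leq\kappa+1+\max n$, we have $\mu-\kappa\to1$ as $\kappa\to\infty$. By Eq.~(\ref{trivial}),
\be\label{R4}
\gamma(\kappa,g)\leq[1+o(1)]\,\frac{g}{\pi\sqrt\kappa}\qquad(g\text{ fixed}).
\ee

\subsection{Saturation value}\label{sc:sat}

Consider a sequence with $\kappa\to\infty$ and $1\ll\mu-\kappa\ll\kappa$. Put $D=\sqrt{\mu^2-\kappa^2}$, so that $h=D/\mu\to0$ and $\lambda=D^2/2\mu\to\infty$. We introduce the variables
\[
\rho=r^2/\mu=e^{h\tau},\qquad\xi=(\rho-1)/h,\qquad N=n/\lambda,
\]
and denote derivatives with respect to $\tau$ by primes. Then $Q=D^2(\xi^2-1)$. Equation~(\ref{barrier}) with $s=h\lambda^{-2/3}$ and Eq.~(\ref{decay}) give
\be\label{ringprofile}
\begin{aligned}
N&=(1-\xi^2)/\rho+O(\lambda^{-2/3}),&&|\xi|\leq1,\\
|f'/f|&\geq\lambda\sqrt{\xi^2-1},&&|\xi|>1 .
\end{aligned}
\ee
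It follows that
\[
g=\pi D\lambda\int N\,\ud\xi\simeq\frac{4\pi}{3}\sqrt{2\kappa}\,(\mu-\kappa)^{3/2}.
\]
Since $g$ increases with $\mu$, the regime considered is exactly $\sqrt\kappa\ll g\ll\kappa^2$.

With $A=\lambda\alpha$, $\beta=lh/2$, and $\nu=\omega-l\kappa/\mu$, Eq.~(\ref{hydro}) takes the form
\be\label{ring}
\begin{split}
(N\theta')'-\beta^2N\theta&=\rho\sigma NA,\\
\lambda^{-2}\left[(NA')'-\beta^2NA\right]&=\rho N(2NA+\sigma\theta),
\end{split}
\ee
where $\rho\sigma=\rho\nu+2\beta\xi\kappa/\mu$. Formally, the limit $\lambda\to\infty$ gives Eq.~(\ref{strip}). To justify this, we must control the edges of the ring and the modes with large $\beta$.

Let $S_\beta[\varphi]=\int N(|\varphi'|^2+\beta^2|\varphi|^2)\,\ud\tau$ and
\[
p_\beta=S_\beta[\theta]+\lambda^{-2}S_\beta[A]+2\int\rho N^2|A|^2\ud\tau .
\]
The integrand of $p_\beta$ equals $e/\mu$, and $|I|/\mu\leq2\rho N|A\theta|$. The forms $S_1$ and $p_1$ are obtained by setting $\beta=1$.

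We first treat the edges. Inside the interval $|\xi|<1$, let $\delta$ be the distance in $\tau$ to its nearer end, and set $\delta=0$ outside. Put $\delta_0=\lambda^{-3/5}$. Where $\delta\geq\delta_0$, Eq.~(\ref{ringprofile}) gives $c\delta\leq N\leq C\delta$, and thus
\be\label{log}
|\varphi|^2\leq C\ln(4/\delta)\,S_1[\varphi].
\ee

Let $\tau_0$ be the outer point with $\delta=\delta_0$. Expanding $\int_{\tau_0}^\infty N|\varphi'-k\varphi|^2\ud\tau\geq0$ for a function $k>0$, we find
\[
\int_{\tau_0}^\infty\! N\Big(2k\frac{|f'|}{f}-k'-k^2\Big)|\varphi|^2\ud\tau\leq S_1[\varphi]+kN|\varphi|^2\big|_{\tau_0},
\]
because $f$ decreases there. Choose $k=1/[2(\tau-\tau_0+\delta_0)]$ up to $\tau_0+2\delta_0$, and keep $k$ constant thereafter. On the first piece, $-k'-k^2=k^2$. On the second, $|f'/f|\geq c\lambda\sqrt{\delta_0}\,|\xi|\gg|\xi|/\delta_0$. The bracket is therefore at least $c(1+|\xi|)/\delta_0^2$ throughout. The inner edge is treated in the same way. With Eq.~(\ref{log}) for the boundary terms, we get
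\be\label{hardy}
\int_{\delta<\delta_0}(1+|\xi|)N|\varphi|^2\ud\tau\leq C\delta_0^2\ln\lambda\;S_1[\varphi].
\ee

Apply Eq.~(\ref{hardy}) to $A$ and $\theta$, noting that $\lambda\delta_0^2\ln\lambda\to0$. For $\delta\geq\delta_0$, apply Eq.~(\ref{log}) to $\theta$ and use $\int_{\delta\geq\delta_0}N^2|A|^2\ud\tau\leq Cp_1$. For any fixed small $\eta>0$, this gives
\be\label{edge}
\int_{\delta<\eta}(1+|\xi|)N|A\theta|\,\ud\tau\leq\left[C\sqrt{\eta\ln(4/\eta)}+o(1)\right]p_1 .
\ee
The same estimates bound $\int_{\delta<\eta}N|\theta|^2\ud\tau$ by the right side, and they show that $\lambda^{-2}\int N|A|^2\ud\tau=o(1)p_1$.

Now let $\beta$ be bounded, and consider pairs with $p_1=1$. Along a subsequence, $\theta\to\theta_\infty$ locally uniformly in $|\xi|<1$, and $NA$ converges weakly there. The edge estimates show that
\be\label{compact}
\theta_\infty=0\ \Longrightarrow\ \int(1+|\xi|)N|A\theta|\,\ud\tau\to0,\quad p_\beta\to1 .
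\ee
Solutions of Eq.~(\ref{ring}) satisfy
\be\label{pid}
p_\beta=-2\int\rho\sigma N\,\re(\bar A\theta)\,\ud\tau .
\ee
For an unstable mode, the imaginary part of this identity shows that the term containing $\nu$ vanishes. Equation~(\ref{compact}) then forces $\theta_\infty\neq0$. Testing the second line of Eq.~(\ref{ring}) against a fixed function shows that $\nu$ is bounded. In the limit, that line gives $NA\to-\sigma_0\theta_\infty/2$, and the first line becomes Eq.~(\ref{strip}). Thus $\limsup\im\omega\leq\gamma_*$ for bounded $\beta$.

Conversely, let $\nu_*$ be an eigenvalue of Eq.~(\ref{strip}) with $\im\nu_*>0$, eigenfunction $\theta_*$, and wave number $\beta_*$. Since $h\to0$, we can choose integers $l$ with $\beta\to\beta_*$. Take a small closed disk about $\nu_*$ that contains no other eigenvalue. Suppose that, along a subsequence, the trapped BEC has no frequency $\nu$ in this disk. We derive a contradiction by a resolvent argument of the kind used in Ref.~\cite{Vock}.

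Add to the first line of Eq.~(\ref{ring}) a smooth source $F$, compactly supported in $(-1,1)$, with $\int\theta_*F\,\ud\xi\neq0$. The trapped problem has a compact resolvent, so the solution is analytic in $\nu$ throughout the disk. Its norm $p_1$ is uniformly bounded on the boundary circle. Otherwise, we could normalize it and use Eqs.~(\ref{compact}) and (\ref{pid}) to obtain an eigenfunction of Eq.~(\ref{strip}) on that circle. By the maximum principle, $p_1$ is also bounded at $\nu_*$. The limit then solves Eq.~(\ref{strip}) with right side $F$. Multiplication by $\theta_*$ gives $\int\theta_*F\,\ud\xi=0$, a contradiction. Hence $\liminf\gamma\geq\gamma_*$.

Finally, let $\beta\to\infty$. We claim that every pair $(U,V)$ with the boundary behavior of a mode, whether or not it solves the equations, satisfies
\be\label{gap}
\int|I|\,\ud t\leq o(1)\int\he\,\ud t
\ee
uniformly. For a cutoff $\zeta$ and $\varphi=U$ or $V$, Eq.~(\ref{ricc}) implies
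\be\label{cut}
\int Q\zeta^2n|\varphi|^2\ud t\leq\int n|\partial_t(\zeta\varphi)|^2\ud t .
\ee

If $l>\kappa^{2/3}$, Eq.~(\ref{Mlow}) gives $|I|\leq C\kappa\he/l^2$ for $r^2\leq3\mu$. For $r^2\geq2\mu$ we have $Q\geq c\kappa r^2$ and $\he=e$. Equation~(\ref{cut}) thus bounds the remaining part of $\int|I|\,\ud t$ by $(C/\kappa)\int\he\,\ud t$.

If $l\leq\kappa^{2/3}$, we use
\[
\int(\he-e)\,\ud t=2l\kappa\int w^3(|u|^2-|v|^2)\,\ud t .
\]
The weight $w$ is supported in $r^2<\mu/2$, and $Q\geq c\kappa^2$ for $r^2<2\mu/3$. By Eq.~(\ref{cut}), the difference is $O(l/\kappa)\int e\,\ud t$, so we may replace $\he$ by $e$. The region $\delta<\eta$ is then controlled by Eq.~(\ref{edge}), since $p_1\leq p_\beta$. In the rest, $\int N|A\theta|\,\ud\tau\leq Cp_\beta/(\beta\sqrt\eta)$. Letting $\eta\to0$ last proves Eq.~(\ref{gap}).

Suppose now that modes with $\beta\to\infty$ have $\im\omega\geq c>0$. Write $x=\re\hs$, and recall that $\im\omega\leq\Lambda\to4$. We multiply Eq.~(\ref{local2}) by $|x|/\hs$, whose $x$ derivative has modulus $\im\omega/|\hs|^2$. The imaginary part and Eq.~(\ref{key}) give $\int(|x|-\Lambda)\,\he\,|\hs|^{-2}\ud t\leq0$. Therefore
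\be\label{conc}
\int\frac{\he}{1+|x|}\,\ud t\leq C\int_{|x|\leq2\Lambda}\he\,\ud t .
\ee

Next we multiply Eq.~(\ref{local2}) by $k^2$, where $k=\exp(-|x|/4\Lambda)$. The real part and Eq.~(\ref{key}) give
\[
\int k^2\he\,\ud t\leq2\int k^2|xI|\,\ud t\leq C\int k|I|\,\ud t .
\]
Since $|\dot k|\leq lmk/2$ and $M\geq l^2m^2$, the pair $\sqrt k\,(U,V)$ has energy density at most $Ck\he$. Applying Eq.~(\ref{gap}) to this pair and then using Eq.~(\ref{conc}), we arrive at
\[
\int k^2\he\,\ud t\leq o(1)\int k\he\,\ud t\leq o(1)\int k^2\he\,\ud t ,
\]
which is impossible. The growth rates of modes with $\beta\to\infty$ thus tend to zero, and Eq.~(\ref{R2}) is proved.

\subsection{Strong interactions}

We now fix $\kappa\geq2$ and let $\mu\to\infty$. By Eq.~(\ref{barrier}) with $s=\mu^{-1/2}$, the ratio $n/\mu\leq1$ converges to $[1-r^2/2\mu]_+$ at fixed $r^2/\mu>0$. The tail is negligible by Eq.~(\ref{decay}), so $g\simeq\pi\mu^2$.

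Measure energies in units of $\mu$ and lengths in units of $\mu^{-1/2}$. This gives Eqs.~(\ref{GP}) and (\ref{BdG}) with unit chemical potential and $\epsilon=1/\mu\to0$. Since $n\leq1$, the profiles converge locally along subsequences. By Eq.~(\ref{barrier}) with $s=1$, any limit tends to $1$ at infinity. It is therefore the uniform profile of Sec.~\ref{sc:uniform}.

An unstable mode has $\|u\|_2=\|v\|_2$, and the two lines of Eq.~(\ref{BdG}) then give $|\re\omega|\leq2$. Suppose that $\im\omega\geq c>0$, and fix $R$ with $\kappa/R^2\leq c/2$. We multiply Eq.~(\ref{local}) by $\bar\sigma$ and integrate over $r>R$. Since $|\dot\sigma W|\leq\kappa e/r^2$, the imaginary part gives
\be\label{outer}
\frac c2\int_{r>R}e\,\ud t\leq|\sigma W|_{r=R}.
\ee
This estimate needs no information about the outer surface of the cloud.

Normalize the modes in $L^2(r<2R)$. Elliptic estimates bound the right side of Eq.~(\ref{outer}), and a subsequence converges locally to a nonzero regular solution of the uniform problem with $\int_{r>R}e\,\ud t<\infty$. As shown in Sec.~\ref{sc:uniform}, such a solution decays exponentially and is a mode. Only finitely many $l$ are involved, so $\limsup\gamma/\mu\leq\gamma_\kappa$.

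Conversely, let $(u_*,v_*)$ be a uniform mode with $\im\omega_*=\gamma_\kappa>0$. Add to Eq.~(\ref{BdG}) a smooth source $(F_1,F_2)$ supported in $0<r<R$, with $\int(u_*F_1+v_*F_2)\,r\,\ud r\neq0$. Equation~(\ref{outer}) remains valid. Suppose that, along a subsequence, the trapped BEC has no frequency in a small closed disk about $\omega_*$ that excludes the other uniform frequencies.

The compactness just established bounds the solution in $L^2(r<2R)$ on the boundary circle. The maximum principle then bounds it at $\omega_*$. Its limit is a decaying solution of the uniform problem with the same source. Pairing with $(u_*,v_*)$ gives $\int(u_*F_1+v_*F_2)\,r\,\ud r=0$, a contradiction.

Hence $\gamma/\mu\to\gamma_\kappa$. Together with Eqs.~(\ref{R1}) and (\ref{unif}), this proves Eq.~(\ref{R3}).

\section{Discussion}\label{sc:discussion}

In summary, the growth rate of a trapped giant vortex is bounded uniformly in $\kappa$ as long as $g\lesssim\kappa^2$. Throughout the range $\sqrt\kappa\ll g\ll\kappa^2$, it approaches the single constant $\gamma_*>0.28$. The slow unbounded increase left open in Ref.~\cite{source} is thereby excluded in this regime. Since the cyclotron frequency corresponds to twice the trap frequency, the numerical strip result of Ref.~\cite{Mukherjee} indicates $\gamma_*\approx0.28$. This accounts for the value near $0.3$ found in Ref.~\cite{source}.

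The maximum over all $g$, on the other hand, does not exist for any $\kappa\geq2$. The stable windows also come to an end, because Eq.~(\ref{R3}) implies instability at every sufficiently large $g$. The divergence is easy to miss numerically. With the value $\gamma_2\approx2.4\times10^{-3}$ computed in Ref.~\cite{Takeuchi}, the asymptote (\ref{R3}) reaches $0.3$ only at $g\approx5\times10^4$, beyond the range studied in Ref.~\cite{source}.

Some questions remain. Our lower bound on $\gamma_\kappa$ is not quantitative, and we have not shown that $\gamma_*$ is attained on the branch used in Sec.~\ref{sc:strip}. In the crossover regions $g\sim\sqrt\kappa$ and $g\sim\kappa^2$, we have bounded the growth rate but not determined its limit. All results concern the linearized two-dimensional dynamics.

For the vortex pump~\cite{pump}, the relevant limit is that of a fixed atom number, and hence a fixed $g$. Equation~(\ref{R4}) shows that the growth time $1/\gamma$ then increases at least as fast as $\sqrt\kappa$. Once enough vorticity has accumulated, linear splitting should therefore become less and less of an obstacle to further pumping.

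\end{document}
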